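\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\let\rel\mathbf
\let\fam\mathcal
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\PCSP}{PCSP}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\Sat}{\textsc{Sat}}
\newcommand{\one}{\mathbf 1}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{A direct approach to approximate graph colouring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{constraint satisfaction, promise problem, graph colouring,
hypergraph colouring, Borsuk--Ulam theorem}

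\begin{abstract}
Barto, Bul\'in, Krokhin, and Opr\v sal proved that, for every $k\ge3$, it is
$\NP$-hard to tell $k$-colourable graphs from graphs that have no
$(2k-1)$-colouring. Their proof and its later simplifications pass through a
layered gap version of Label Cover, whose hardness comes either from the PCP
theorem or from the combinatorial gap theorem of Barto and Kozik.

We prove the result by a direct reduction from 3-\Sat. The analysis consists of
five short lemmas and one induction, and it assumes only the Borsuk--Ulam
theorem. The new step is a separation lemma: any system of short lists of local
solutions to an unsatisfiable formula contains many lists that are pairwise
disjoint on a common set of variables. This lemma takes the place of the gap
theorem, and no Label Cover instance is built or decoded. The hardness of
approximate hypergraph colouring is obtained along the way.
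\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

How much machinery is needed to see that graph colouring stays hard when spare
colours are allowed? In the \emph{approximate graph colouring} problem, studied
since \cite{GJ76}, the input is a graph promised to be $k$-colourable, and the
task is to colour it with $c\ge k$ colours. The decision version asks only to
tell $k$-colourable graphs from those with no $c$-colouring. This is a central
example of a \emph{promise constraint satisfaction problem} (PCSP).

The case $k=3$, $c=4$ was shown to be \NP-hard in \cite{KLS00,GK04}, and the
case $c=2k-2$ in \cite{BG16}. Barto, Bul\'in, Krokhin, and Opr\v sal
\cite{BKO19,BBKO21} reached $c=2k-1$ for all $k\ge3$, as the main application
of their algebraic theory of PCSPs. The one additional colour came at a high
price. Their reduction starts from approximate hypergraph colouring, whose
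hardness was proved by Dinur, Regev, and Smyth \cite{DRS05} using the PCP
theorem, parallel repetition, Layered Label Cover, and the chromatic number of
Schrijver graphs. The aim of this paper is to prove the $2k-1$ theorem from
scratch in a few pages.

\subsubsection*{Related work}

The simplest earlier proof that we know has three parts.
\begin{enumerate}
\item Barto and Kozik \cite{BK22} proved a layered combinatorial gap theorem.
It implies a list version of the hardness of Layered Label Cover without the
PCP theorem. It also implies the criterion of Brandts, Wrochna, and \v Zivn\'y
\cite{BWZ21}: a PCSP is hard if boundedly many coordinates can be selected in
each polymorphism, in a way that is weakly consistent along all chains of
minors.
\item Wrochna \cite{Wro22} (see also \cite{NVWZ25}) constructed such a
selection for hypergraph colouring. He used the avoiding sets of \cite{DRS05}
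and Lov\'asz's theorem on Kneser graphs \cite{Lov78}.
\item The theory in \cite{BBKO21} transfers hardness from hypergraphs to
graphs, by means of a minion homomorphism obtained from the absence of
Ol\v s\'ak polymorphisms.
\end{enumerate}
The bulk of this route is in part (1). Guruswami, Ren, and Sandeep \cite{GRS23}
adapted the argument of Barto and Kozik to large alphabets in the case of two
layers. Their proof uses two inductions, which shorten the lists on the two
layers while keeping the layers consistent.

Stronger hardness results are now available. The bound
$c=\binom{k}{\lfloor k/2\rfloor}-1$ for $k\ge4$ is proved in \cite{KOWZ23}.
Hardness for $k=3$ and every constant $c$ was obtained in 2026 by OpenAI
\cite{Ope26}, through a theorem on independent sets, and by Fei, Minzer, and
Wang \cite{FMW26}, through a new PCP construction. We neither use nor recover
these results.

\subsubsection*{Our contribution}

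We give a self-contained proof of \cite[Theorem~6.5]{BBKO21}:
\begin{enumerate}
\item[(A)] For every $k\ge3$, it is \NP-hard to tell $k$-colourable graphs from
graphs with no $(2k-1)$-colouring (see Theorem~\ref{thm:main}).
\end{enumerate}
The proof rests on the following property of unsatisfiable 3-CNF formulas,
stated here informally.
\begin{enumerate}
\item[(B)] Suppose that each small set of variables is given a short list of
assignments satisfying the clauses inside that set. Then many of these lists
become pairwise disjoint when restricted to some common set of variables (see
Lemma~\ref{lem:separation}).
\end{enumerate}

Here is why (B) suffices. Given a hypergraph colouring, the Borsuk--Ulam
theorem turns many disjoint short lists, each avoiding $t$ colours, into one
short list avoiding $t+1$ colours. Statement (B) turns a supply of single lists
back into many disjoint ones. Alternating the two steps produces a list that
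avoids all colours, which is absurd. Thus we use unsatisfiability to
\emph{create} disjoint avoiding sets. The earlier proof selects coordinates at
the point where such sets run out, and then needs a gap theorem to recover a
satisfying assignment from the selection.

The proof of (B) is short because it has no consistency condition to maintain
and never shortens a list. We take several copies of the family of all small
sets and thin the copies out independently. One variable at a time, we make an
entry of the lists in one copy disagree with an entry of the lists in another.
In this way the gap theorem, Label Cover, the layers, the chains of minors, and
the selection of coordinates all disappear from the proof.

The other ingredients are adapted from earlier work, and we prove each of them
in the form we need. The reduction is the one from \cite{BK22}, namely long
codes \cite{BGS98} over small sets of variables. The dichotomy in
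Lemma~\ref{lem:split} occurs in essence in \cite{GRS23}, which follows
\cite{BK22}; it is used there to shorten a list. Lemma~\ref{lem:boost} is a
variant of Wrochna's inductive step, Lemma~\ref{lem:kneser} is Lov\'asz's
theorem, and Lemma~\ref{lem:clique} adapts the clique in
\cite[Lemma~6.4]{BBKO21}. What we claim as new is the separation argument and
its direct combination with avoiding sets.

\subsubsection*{Organisation of this paper}

Section~\ref{sec:prelim} fixes notation and gives the topological lemma.
Section~\ref{sec:graphs} describes the reduction and derives (A) from a
statement about hypergraphs. Section~\ref{sec:separation} proves (B), and
Section~\ref{sec:hypergraphs} uses it to prove the statement about hypergraphs.
This completes the proof of (A). Section~\ref{sec:algebraic} is independent of
the rest and records a short proof of the general reduction theorem of
\cite{BBKO21}. Section~\ref{sec:conclusion} discusses the limits of the method.

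\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$, and $\Z_k$ for the integers modulo $k$. A
\emph{hypergraph} is a set of vertices together with a set of ordered triples
of vertices, called hyperedges; a triple may have repeated entries. A
\emph{$q$-colouring} of a hypergraph gives each vertex one of $q$ colours so
that no hyperedge is monochromatic.

\subsection{Local solutions and local functions}

Throughout, $\varphi$ is a CNF formula with at most three literals in each
clause, and $V$ is its set of variables. The letters $X,Y,Z$ denote subsets
of~$V$.

\begin{definition}
A \emph{local solution on $X$} is an assignment $\alpha\in\{0,1\}^X$ that
satisfies every clause of $\varphi$ whose variables all lie in $X$. The set of
these assignments is denoted by $\Sol(X)$.
\end{definition}

For $S\subseteq\Sol(X)$ and $Y\subseteq X$, put
$S|_Y=\{\alpha|_Y\mid\alpha\in S\}$. Clearly, $S|_Y\subseteq\Sol(Y)$.

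We ignore dummy variables: a function $f$ on $\{0,1\}^X$ is identified with the
function $\alpha\mapsto f(\alpha|_X)$ on $\{0,1\}^V$. Likewise, a set
$u\subseteq\{0,1\}^X$ is identified with its preimage in $\{0,1\}^V$. The
indicator function of $u$ is denoted by $\one_u$.

\begin{definition}
A function on $\{0,1\}^X$, or a subset of $\{0,1\}^X$, is \emph{$N$-local} if
$|X|\le N$.
\end{definition}

\subsection{Kneser graphs}

Apart from the \NP-hardness of 3-\Sat, the proof of (A) assumes only the
following classical theorem.

\begin{theorem}[Borsuk--Ulam \cite{Bor33}]\label{thm:bu}
For every continuous map $g$ from the unit sphere in $\mathbb R^{q+1}$ to
$\mathbb R^q$, there is a point $p$ with $g(p)=g(-p)$.
\end{theorem}

We use it through the next lemma, which is a form of Lov\'asz's theorem
\cite{Lov78}. The proof is a variant of those of B\'ar\'any \cite{Bar78} and
Greene \cite{Gre02}.

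\begin{lemma}\label{lem:kneser}
If the subsets of a finite set $R$ are coloured arbitrarily with $q$ colours,
then there are disjoint $u,v\subseteq R$ of the same colour with
$|R\setminus(u\cup v)|\le q$.
\end{lemma}

\begin{proof}
If $|R|\le q$, take $u=v=\emptyset$. Otherwise, let
$\ell=\lceil(|R|-q)/2\rceil$ and assume that $R\subseteq\mathbb R$. View each
unit vector $p\in\mathbb R^{q+1}$ as the coefficient vector of a polynomial of
degree at most $q$. For each colour $b$, define
\[
  g_b(p)=\sum_u\ \prod_{r\in u}\max\{p(r),0\},
\]
where $u$ ranges over the $\ell$-element subsets of $R$ of colour $b$. By
Theorem~\ref{thm:bu}, some $p$ satisfies $g_b(p)=g_b(-p)$ for all $b$. Since
$p$ has at most $q$ roots, one of $p$ and $-p$ is positive at $\ell$ or more
points of $R$. Hence $g_b(p)=g_b(-p)>0$ for some $b$. This gives
$\ell$-element sets $u,v$ of colour $b$ such that $p$ is positive on $u$ and
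negative on $v$. They are disjoint, and they miss $|R|-2\ell\le q$ points.
\end{proof}

\section{Hardness of approximate graph colouring}\label{sec:graphs}

We can now state the main result.

\begin{theorem}\label{thm:main}
For every $k\ge3$, there is a log-space reduction that maps satisfiable 3-CNF
formulas to $k$-colourable graphs, and unsatisfiable ones to graphs with no
$(2k-1)$-colouring. In particular, it is \NP-hard to find a $(2k-1)$-colouring
of a $k$-colourable graph.
\end{theorem}

\subsection{From formulas to graphs}

Fix $k\ge3$. The reduction outputs the graph defined below. The hypergraph is
used in the analysis.

\begin{definition}\label{def:reduction}
Let $N$ be a positive integer.
\begin{enumerate}
\item The vertices of the graph $\rel G_N(\varphi)$ are the $N$-local functions
with values in $\Z_k$. For each $X$ with $|X|\le N$, we join
$f,g\colon\{0,1\}^X\to\Z_k$ by an edge if $f(\alpha)\ne g(\alpha)$ for all
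$\alpha\in\Sol(X)$.
\item The vertices of the hypergraph $\rel H_N(\varphi)$ are the $N$-local
sets. For each $X$ with $|X|\le N$, we make a triple
$u,v,w\subseteq\{0,1\}^X$ a hyperedge if
\[
  u\cap v=\emptyset\quad\text{and}\quad\Sol(X)\subseteq u\cup v\cup w.
\]
\end{enumerate}
\end{definition}

For fixed $k$ and $N$, both structures can be computed in log-space. Indeed, a
vertex is specified by the at most $N$ variables on which it depends and a
table of constant size, and edges are found by running through all $X$ with
$|X|\le N$.

The work lies in the following theorem, which is proved in
Sections~\ref{sec:separation} and~\ref{sec:hypergraphs}.

\begin{theorem}\label{thm:hyper}
For every $q\ge1$, there is $N$ such that $\rel H_N(\varphi)$ has no
$q$-colouring whenever $\varphi$ is unsatisfiable.
\end{theorem}

\subsection{From graph colourings to hypergraph colourings}

The two structures are related as follows.

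\begin{lemma}\label{lem:clique}
If $\rel G_N(\varphi)$ has a $(2k-1)$-colouring, then $\rel H_N(\varphi)$ has a
$(2k-1)^k$-colouring.
\end{lemma}

\begin{proof}
Let $c$ be a $(2k-1)$-colouring of $\rel G_N(\varphi)$. Colour each $N$-local
set $u$ with the tuple $\bigl(c(\one_u+j)\bigr)_{j\in\Z_k}$. The entries of
this tuple are distinct, because the $k$ shifts $f+j$ of any vertex $f$ form a
clique.

Suppose that a hyperedge $u,v,w\subseteq\{0,1\}^X$ is monochromatic, with
colour $(c_j)_{j\in\Z_k}$. Define $h\colon\{0,1\}^X\to\Z_k$ to be $1$ on $v$,
to be $2$ on $w\setminus v$, and to be $0$ elsewhere. Recall that $u$ is
disjoint from $v$ and contains every local solution outside $v\cup w$. So, for
$j\in\Z_k\setminus\{0,1\}$, we have the following values at a point
$\alpha\in\Sol(X)$:
\[
\begin{array}{l|c|ccc}
 & h & \one_u & \one_v+1 & \one_w+j\\ \hline
 \alpha\in v             & 1 & 0              & 2 & j\text{ or }j+1\\
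 \alpha\in w\setminus v  & 2 & 0\text{ or }1  & 1 & j+1\\
 \alpha\notin v\cup w    & 0 & 1              & 1 & j
\end{array}
\]
As $k\ge3$, the value of $h$ differs from the other entries in each row. Thus
$h$ is adjacent to $\one_u$, to $\one_v+1$, and to $\one_w+j$ for all
$j\notin\{0,1\}$. Adding a constant $i$ preserves adjacency, so $h+i$ has a
neighbour of colour $c_{i+j}$ for every $j\in\Z_k$. The $k$-clique
$\{h+i\mid i\in\Z_k\}$ therefore uses none of the $k$ colours $c_j$. This
requires $2k$ colours in total, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} given Theorem~\ref{thm:hyper}]
Take $N$ from Theorem~\ref{thm:hyper} for $q=(2k-1)^k$, and map $\varphi$ to
$\rel G_N(\varphi)$. If $\alpha\in\{0,1\}^V$ satisfies $\varphi$, then
$\alpha|_X\in\Sol(X)$ for all $X$, so $f\mapsto f(\alpha)$ is a $k$-colouring.
If $\varphi$ is unsatisfiable, then there is no $(2k-1)$-colouring, by
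Theorem~\ref{thm:hyper} and Lemma~\ref{lem:clique}. (If the graph has a loop,
then some $\Sol(X)$ is empty, and we may output a $2k$-clique instead.)
\end{proof}

\section{Separating local solutions}\label{sec:separation}

This section concerns formulas only, and colourings play no part in it.

\begin{definition}
A family $\fam F$ of subsets of $V$ is \emph{$n$-covering} if every subset of
$V$ with at most $n$ elements is contained in a member of $\fam F$.
\end{definition}

Suppose that one local solution is chosen on each member of a covering family.
The next lemma says that we can afford to fix the value of any variable, and
that for some variable we may even choose the value.

\begin{lemma}\label{lem:split}
Let $\varphi$ be unsatisfiable, let $n\ge1$, and let $\fam F$ be $6n$-covering.
Let $\alpha_X\in\Sol(X)$ be given for each $X\in\fam F$, and put
\[
  \fam F(x,a)=\{X\in\fam F\mid x\in X\text{ and }\alpha_X(x)=a\}.
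\]
\begin{enumerate}
\item For every $x\in V$, at least one of $\fam F(x,0)$ and $\fam F(x,1)$ is
$n$-covering.
\item For some $x\in V$, both $\fam F(x,0)$ and $\fam F(x,1)$ are $n$-covering.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a pair $(x,a)$ \emph{blocked} if $\fam F(x,a)$ is not $n$-covering, and
in that case fix a set $B(x,a)$ of at most $n$ variables that lies in no member
of $\fam F(x,a)$. Consider up to three blocked pairs. The corresponding sets
$\{x\}\cup B(x,a)$ have at most $3(n+1)\le6n$ elements in total, so one
$X\in\fam F$ contains them all. For this $X$, we have $\alpha_X(x)\ne a$ for
each of the chosen pairs $(x,a)$.

In particular, $(x,0)$ and $(x,1)$ cannot both be blocked, which is (1). If (2)
fails, then every variable $x$ occurs in a blocked pair $(x,a_x)$. Define
$\beta(x)=1-a_x$. By the previous paragraph, the variables of any given clause
lie in some $X\in\fam F$ such that $\alpha_X$ agrees with $\beta$ on these
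variables. As $\alpha_X$ satisfies the clause, so does $\beta$. Hence $\beta$
satisfies $\varphi$, a contradiction.
\end{proof}

Item (1) lets one family commit to a value, and item (2) lets another family
take the opposite value. Repeating this gives statement (B).

\begin{lemma}[Separation]\label{lem:separation}
For all $m,d,s\ge1$, there is $M=M(m,d,s)\ge s$ with the following property.
Let $\varphi$ be unsatisfiable, and let a set $S_X\subseteq\Sol(X)$ with
$1\le|S_X|\le d$ be given for each $X$ with $|X|\le M$. Then, for every $Y$
with $|Y|\le s$, there are a set $Z\supseteq Y$ and sets
$X_1,\dots,X_m\supseteq Z$ of size at most $M$ such that
\[
  S_{X_1}|_Z,\ \dots,\ S_{X_m}|_Z
\]
are pairwise disjoint.
\end{lemma}

\begin{proof}
Put $e=(md)^2$ and $M=6^e(s+e)$. Write
$S_X=\{\alpha_X^1,\dots,\alpha_X^d\}$, allowing repetitions. Start with $Z=Y$
and with families $\fam F_1,\dots,\fam F_m$, each consisting of all sets of at
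most $M$ variables. These families are $M$-covering.

For each $i<j$ in $[m]$ and each $r,r'\in[d]$ in turn, perform the following
step. Suppose that all the families are currently $6n$-covering. Apply
Lemma~\ref{lem:split}(2) to $\fam F_i$ and the solutions $\alpha^r_X$ to get a
variable $x$. Apply Lemma~\ref{lem:split}(1) to $\fam F_j$, the solutions
$\alpha^{r'}_X$, and this $x$ to get a value $a$. Add $x$ to $Z$, and replace
\begin{align*}
  \fam F_j&\quad\text{by}\quad
    \{X\in\fam F_j\mid x\in X\text{ and }\alpha^{r'}_X(x)=a\},\\
  \fam F_i&\quad\text{by}\quad
    \{X\in\fam F_i\mid x\in X\text{ and }\alpha^{r}_X(x)=1-a\}.
\end{align*}
All the families are now $n$-covering. Moreover, $\alpha^r_X$ and
$\alpha^{r'}_{X'}$ differ at $x\in Z$ for all $X\in\fam F_i$ and
$X'\in\fam F_j$. This remains true after later steps, since the families only
shrink.

There are at most $e$ steps. At the end, therefore, $|Z|\le s+e$ and every
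family is $(s+e)$-covering. Choose $X_i\in\fam F_i$ with $X_i\supseteq Z$ for
each $i$. For $i\ne j$, every element of $S_{X_i}$ differs on $Z$ from every
element of $S_{X_j}$.
\end{proof}

\begin{remark}
The same argument gives a layered gap theorem of the kind proved in
\cite{BK22}, although we do not need one. Put $M_0=e$ and $M_i=6^eM_{i-1}$, and
suppose that layer $i\in[m]$ has its own lists on the sets of size at most
$M_i$. Start with $Z=\emptyset$ and let $\fam F_i$ consist of these sets. At
the end, $\fam F_i$ is $M_{i-1}$-covering, so we can choose a \emph{chain}
$Z\subseteq X_1\subseteq\dots\subseteq X_m$ with $X_i\in\fam F_i$. No entry of
any list on this chain extends an entry of an earlier one.
\end{remark}

\section{Hardness of approximate hypergraph colouring}\label{sec:hypergraphs}

In this section we prove Theorem~\ref{thm:hyper}.

\subsection{Avoiding sets}

Suppose that a $q$-colouring of $\rel H_N(\varphi)$ is given. All sets of
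variables in this subsection have size at most $N$. The following notion comes
from \cite{DRS05}, with terminology from \cite{BBKO21,Wro22}.

\begin{definition}
A set $S\subseteq\Sol(X)$ \emph{avoids} a colour $b$ if no $w$ with
$S\subseteq w\subseteq\{0,1\}^X$ has colour $b$.
\end{definition}

If $S$ avoids $b$, then so does every larger subset of $\Sol(X)$. So does the
restriction $S|_Y$, for any $Y\subseteq X$. Indeed, if
$S|_Y\subseteq w\subseteq\{0,1\}^Y$, then the preimage of $w$ in $\{0,1\}^X$
contains $S$, and it is the same vertex of $\rel H_N(\varphi)$ as $w$.

\begin{lemma}\label{lem:boost}
Let $d\ge1$, and let $S_1,\dots,S_{2q+1}\subseteq\Sol(Z)$ be pairwise disjoint
non-empty sets of size at most $d$, each avoiding at least $t$ colours. Then
some non-empty $S\subseteq\Sol(Z)$ of size at most $3qd$ avoids at least $t+1$
colours.
\end{lemma}

\begin{proof}
Let $R=\Sol(Z)\setminus(S_1\cup\dots\cup S_{2q+1})$. For each $u\subseteq R$,
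choose a colour $b(u)$ that is shared by at least three of the $2q+1$ sets
$u\cup S_i$. By Lemma~\ref{lem:kneser}, there are disjoint $u,v\subseteq R$
with $b(u)=b(v)=b$ and $|R\setminus(u\cup v)|\le q$. We can then pick distinct
indices $j,i,l$, in this order, so that $v\cup S_j$, $u\cup S_i$, and
$u\cup S_l$ all have colour $b$. Put
\[
  S=\Sol(Z)\setminus\bigl((u\cup S_i)\cup(v\cup S_j)\bigr).
\]
Then $|S|\le(2q-1)d+q\le3qd$.

Every $w\subseteq\{0,1\}^Z$ containing $S$ forms a hyperedge with the disjoint
sets $u\cup S_i$ and $v\cup S_j$. Both of these have colour $b$, so $S$ avoids
$b$. Since $S\supseteq S_l$, the set $S$ is non-empty and also avoids all the
colours avoided by $S_l$. The colour $b$ is not one of those, because it is the
colour of $u\cup S_l$.
\end{proof}

\subsection{Avoiding all colours}

It remains to alternate Lemmas~\ref{lem:separation} and~\ref{lem:boost}.

\begin{proof}[Proof of Theorem~\ref{thm:hyper}]
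Put $d_t=(3q)^t$. Define $s_q=1$ and $s_t=M(2q+1,d_t,s_{t+1})$ for
$t=q-1,\dots,0$, and let $N=s_0$. Note that $N$ depends only on $q$, and that
$s_t\le N$ for all $t$.

Suppose that $\varphi$ is unsatisfiable and that $\rel H_N(\varphi)$ has a
$q$-colouring. We prove the following statement by induction on $t=0,\dots,q$.
\begin{quote}
For every $X$ with $|X|\le s_t$, some non-empty $S_X\subseteq\Sol(X)$ of size
at most $d_t$ avoids at least $t$ colours.
\end{quote}
For $t=0$, take any one-element subset of $\Sol(X)$. There is one, since
otherwise $(\emptyset,\emptyset,\emptyset)$ would be a monochromatic hyperedge.

Assume the statement for some $t<q$, and let $|Y|\le s_{t+1}$.
Lemma~\ref{lem:separation} gives a set $Z\supseteq Y$ with $|Z|\le s_t$ and
$2q+1$ pairwise disjoint restrictions $S_{X_i}|_Z$. Each of them is non-empty,
has size at most $d_t$, and avoids at least $t$ colours. Lemma~\ref{lem:boost}
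gives a non-empty $S\subseteq\Sol(Z)$ of size at most $d_{t+1}$ that avoids at
least $t+1$ colours. Then $S|_Y$ is the required set for $Y$.

For $t=q$, we obtain a set that avoids every colour. But no set avoids its own
colour.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete. We also get the theorem of
Dinur, Regev, and Smyth, in the form used in \cite{BBKO21}.

\begin{corollary}[\cite{DRS05}]
For every $q\ge2$, it is \NP-hard to tell $2$-colourable hypergraphs from
hypergraphs with no $q$-colouring.
\end{corollary}

\begin{proof}
Map $\varphi$ to $\rel H_N(\varphi)$, with $N$ from Theorem~\ref{thm:hyper}. A
satisfying assignment $\alpha$ belongs to one or two of the three entries of
each hyperedge, so $u\mapsto\one_u(\alpha)$ is a $2$-colouring.
\end{proof}

\section{Algebraic reductions}\label{sec:algebraic}

Our proof bypasses the general reduction theorem of \cite{BBKO21}. For
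completeness, we record a short proof of that theorem too. We claim no new idea
here: the construction is theirs, with their two reductions composed into one.

A \emph{template} is a pair $(\rel A,\rel B)$ of finite relational structures
of the same signature, with non-empty relations, such that
$\rel A\to\rel B$, i.e., there is a homomorphism from $\rel A$ to $\rel B$. The
problem $\PCSP(\rel A,\rel B)$ is to tell inputs with $\rel I\to\rel A$ from
inputs with $\rel I\not\to\rel B$. A \emph{polymorphism} is a homomorphism
$f\colon\rel A^P\to\rel B$, where $P$ is a non-empty finite set, and
$\Pol(\rel A,\rel B)$ is the collection of all polymorphisms. For
$\pi\colon P\to Q$, the \emph{minor} $f^\pi\colon\rel A^Q\to\rel B$ is given by
$f^\pi(g)=f(g\circ\pi)$. A \emph{minion homomorphism} is a map $\xi$ between
two such collections that preserves the index set $P$ and satisfies
$\xi(f^\pi)=\xi(f)^\pi$.

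\begin{theorem}[{\cite[Theorem~3.1]{BBKO21}}]
A minion homomorphism $\xi$ from $\Pol(\rel A_1,\rel B_1)$ to
$\Pol(\rel A_2,\rel B_2)$ yields a log-space reduction from
$\PCSP(\rel A_2,\rel B_2)$ to $\PCSP(\rel A_1,\rel B_1)$.
\end{theorem}

\begin{proof}
Given $\rel I$, take a copy of $\rel A_1^{A_2}$ for each element $v$ of
$\rel I$. For each constraint $C$, given by a tuple
$(v_1,\dots,v_r)\in R^{\rel I}$, take a copy of $\rel A_1^P$, where
$P=R^{\rel A_2}$. Let $\pi_i\colon P\to A_2$ be the $i$-th projection, and glue
each $g$ in the copy for $v_i$ to $g\circ\pi_i$ in the copy for $C$. The
resulting structure $\rel J$ is computable in log-space, since connectivity in
undirected graphs is decidable in log-space \cite{Rei08}.

If $h\colon\rel I\to\rel A_2$, evaluate the elements of the copy for $v$ at
$h(v)$, and those of the copy for $C$ at $(h(v_1),\dots,h(v_r))$. This respects
the gluing and gives $\rel J\to\rel A_1$.

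Conversely, a homomorphism $\rel J\to\rel B_1$ restricts on the copies to
polymorphisms $f_v$ and $f_C$ with $f_{v_i}=f_C^{\pi_i}$. Put
$h(v)=\xi(f_v)(\mathrm{id}_{A_2})$. Then $h(v_i)=\xi(f_C)(\pi_i)$. The tuple
$(\pi_1,\dots,\pi_r)$ belongs to the relation $R$ of $\rel A_2^P$, so its image
$(h(v_1),\dots,h(v_r))$ under $\xi(f_C)$ belongs to $R^{\rel B_2}$. Thus
$h\colon\rel I\to\rel B_2$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Each hypothesis of the $2k-1$ theorem has a single role in this proof.
Unsatisfiability provides a variable on which two families can be made to
disagree (Lemma~\ref{lem:split}). The Borsuk--Ulam theorem keeps the avoiding
sets small (Lemma~\ref{lem:kneser}). The bound $2k-1$ says that two sets of $k$
colours must meet (Lemma~\ref{lem:clique}).

The method has limits. The constant $N$, and with it the degree of the running
time, is very large, and we obtain no statement about independent sets or about
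the fraction of properly coloured edges. The step from hypergraphs to graphs
stops at $2k-1$ colours, because the $k$ vs.\ $2k$ colouring problem has an
Ol\v s\'ak polymorphism \cite[Proposition~10.1]{BBKO21}. It would be
interesting to know whether some version of Lemma~\ref{lem:separation} gives a
PCP-free proof of hardness for every constant number of colours. We also do not
know whether the Borsuk--Ulam theorem can be removed from the proof.

\begin{thebibliography}{NVW\v Z25}

\bibitem[B\'ar78]{Bar78}
I.~B\'ar\'any.
A short proof of Kneser's conjecture.
\emph{J. Combin. Theory Ser. A}, 25(3):325--326, 1978.

\bibitem[BBKO21]{BBKO21}
L.~Barto, J.~Bul\'in, A.~Krokhin, and J.~Opr\v sal.
Algebraic approach to promise constraint satisfaction.
\emph{J. ACM}, 68(4):28:1--28:66, 2021. arXiv:1811.00970.

\bibitem[BG16]{BG16}
J.~Brakensiek and V.~Guruswami.
New hardness results for graph and hypergraph colorings.
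In \emph{Proc. CCC}, 2016.

\bibitem[BGS98]{BGS98}
M.~Bellare, O.~Goldreich, and M.~Sudan.
Free bits, PCPs, and nonapproximability---towards tight results.
\emph{SIAM J. Comput.}, 27(3):804--915, 1998.

\bibitem[BK22]{BK22}
L.~Barto and M.~Kozik.
Combinatorial gap theorem and reductions between promise CSPs.
In \emph{Proc. SODA}, pages 1204--1220, 2022. arXiv:2107.09423.

\bibitem[BKO19]{BKO19}
J.~Bul\'in, A.~Krokhin, and J.~Opr\v sal.
Algebraic approach to promise constraint satisfaction.
In \emph{Proc. STOC}, 2019.

\bibitem[Bor33]{Bor33}
K.~Borsuk.
Drei S\"atze \"uber die $n$-dimensionale euklidische Sph\"are.
\emph{Fund. Math.}, 20:177--190, 1933.

\bibitem[BW\v Z21]{BWZ21}
A.~Brandts, M.~Wrochna, and S.~\v Zivn\'y.
The complexity of promise SAT on non-Boolean domains.
\emph{ACM Trans. Comput. Theory}, 13(4):26:1--26:20, 2021.

\bibitem[DRS05]{DRS05}
I.~Dinur, O.~Regev, and C.~Smyth.
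The hardness of 3-uniform hypergraph coloring.
\emph{Combinatorica}, 25(5):519--535, 2005.

\bibitem[FMW26]{FMW26}
Y.~Fei, D.~Minzer, and S.~Wang.
On the hardness of 4-to-1 games with perfect completeness.
arXiv:2610.12378, 2026.

\bibitem[GJ76]{GJ76}
M.~R. Garey and D.~S. Johnson.
The complexity of near-optimal graph coloring.
\emph{J. ACM}, 23(1):43--49, 1976.

\bibitem[GK04]{GK04}
V.~Guruswami and S.~Khanna.
On the hardness of 4-coloring a 3-colorable graph.
\emph{SIAM J. Discrete Math.}, 18(1):30--40, 2004.

\bibitem[Gre02]{Gre02}
J.~E. Greene.
A new short proof of Kneser's conjecture.
\emph{Amer. Math. Monthly}, 109(10):918--920, 2002.

\bibitem[GRS23]{GRS23}
V.~Guruswami, X.~Ren, and S.~Sandeep.
Baby PIH: Parameterized inapproximability of Min CSP.
arXiv:2310.16344, 2023.

\bibitem[KLS00]{KLS00}
S.~Khanna, N.~Linial, and S.~Safra.
On the hardness of approximating the chromatic number.
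\emph{Combinatorica}, 20(3):393--415, 2000.

\bibitem[KOW\v Z23]{KOWZ23}
A.~Krokhin, J.~Opr\v sal, M.~Wrochna, and S.~\v Zivn\'y.
Topology and adjunction in promise constraint satisfaction.
\emph{SIAM J. Comput.}, 52(1), 2023.

\bibitem[Lov78]{Lov78}
L.~Lov\'asz.
Kneser's conjecture, chromatic number, and homotopy.
\emph{J. Combin. Theory Ser. A}, 25(3):319--324, 1978.

\bibitem[NVW\v Z25]{NVWZ25}
T.-V. Nakajima, Z.~Verwimp, M.~Wrochna, and S.~\v Zivn\'y.
Complexity of approximate conflict-free, linearly-ordered, and
nonmonochromatic hypergraph colourings.
In \emph{Proc. ICALP}, 2025. arXiv:2501.12062.

\bibitem[Ope26]{Ope26}
OpenAI.
Hardness of finding large independent sets in three-colorable graphs.
Preprint, \texttt{github.com/openai/math}, September 2026.

\bibitem[Rei08]{Rei08}
O.~Reingold.
Undirected connectivity in log-space.
\emph{J. ACM}, 55(4):17:1--17:24, 2008.

\bibitem[Wro22]{Wro22}
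M.~Wrochna.
A note on hardness of promise hypergraph colouring.
arXiv:2205.14719, 2022.

\end{thebibliography}

\end{document}
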